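\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem*{prp}{Proposition $\mathbf{1'}$}

\newcommand{\M}{\overline{M}_{0,n}}
\newcommand{\MM}{\overline{M}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TL}{\widetilde{\mathcal{L}}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}

\begin{document}
\title{One filtration for the cohomology of
$\LL_1^{x_1}\otimes\cdots\otimes\LL_n^{x_n}$ on $\M$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}
\setcounter{section}{-1}

\section{Introduction}
\subsection{Summary of Results}
Fix an algebraically closed field of any characteristic. For $n\geq 3$,
write $\M$ for the moduli space of stable curves of genus $0$ with
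markings $1,\ldots,n$, and $\LL_i$ for the bundle of cotangent lines at
the marking $i$. For $x=(x_1,\ldots,x_n)$, put
$\LL^x=\LL_1^{x_1}\otimes\cdots\otimes\LL_n^{x_n}$.
Call a sheaf {\em acyclic} if its cohomology vanishes in all positive
degrees. This note gives a short joint proof of the following two
results of R.~Pandharipande [P].

\begin{pr}\label{vanish}
If $x_1,\ldots,x_n\geq 0$, then $\LL^x$ is acyclic.
\end{pr}

The second result computes $\g_n(x)=h^0(\M,\LL^x)$ for such $x$.
Let $R=\QQ[\s_1,\s_2,\ldots]$, with $\s_d$ of degree $d$. Reading
$\s_d$ as an elementary symmetric polynomial identifies the elements of
$R$ of degree at most $e$ with the symmetric polynomials of degree at
most $e$ in $x_1,\ldots,x_m$, for any $m\geq e$. These identifications
are compatible with setting the last variable to $0$.

Let $x[i,t]$ be the vector $x$ with its $i^{th}$ entry replaced by $t$.
For $f\in R$ of degree at most $e$ and $m\geq e+1$, put
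\begin{equation}\label{Tdef}
T(f)(x)=f(x)+\sum_{i=1}^{m}\sum_{t=0}^{x_i-1}f(x[i,t]).
\end{equation}
Since $\sum_{t=0}^{y-1}t^a$ is a polynomial in $y$ of degree $a+1$, the
right side is a symmetric polynomial of degree at most $e+1$. Setting
$x_m=0$ gives the same expression in $m-1$ variables. So (\ref{Tdef})
defines a linear map $T:R\to R$ which does not depend on $m$.

\begin{pr}\label{solution}
The function $\g_n$ is a symmetric polynomial of degree at most $n-3$.
As an element of $R$, it equals $T^{n-3}(1)$.
\end{pr}

\subsection{Comparing the Proofs}
Suppose the last marking has exponent $0$. The line bundle can then be
filtered by order of pole along the sections of the universal curve,
and the graded pieces live on the moduli space with one marking fewer.
This step is in [P] and is now known as the $K$-theoretic string
equation (see [LQ]). The difficulty in Proposition \ref{vanish} is that
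every exponent may be positive.

In [P], the remaining factor is pushed forward to a vector bundle, which
is analyzed by base change along a ladder of moduli spaces. The simplest
earlier proof known to us is that of Y.-P.~Lee and F.~Qu
[LQ, Appendix A]. They show that general sections of the $\LL_i$ have no
common zero, and use the hypercohomology of the resulting Koszul complex
to reduce to the case of a zero exponent. A.~Polishchuk and E.~Rains
[PR] give a version of the same argument.

Here the string filtration is shown to handle all exponents, so that no
second argument is needed. The cotangent line at the last marking is the
line bundle of a sum $E_3+\cdots+E_n$ of divisors on the universal curve.
The $E_j$ may be reducible, but {\em each has the cohomology of a
section} (Lemma \ref{section}). The proof is then a single induction on
$n$, and its only exact sequence is the one for restriction to a divisor.
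It uses no Koszul complex, general sections, or global generation.
The filtration also counts global sections, so Proposition
\ref{solution} follows without Riemann--Roch.

The induction runs over a larger family of line bundles, which is taken
from [P]. It therefore also proves the stronger Proposition $1'$ of [P],
which is not treated in [LQ] and is quoted from [P] in [PR]. The bundles
$\LL_{j,j}^t$ in the filtration below already occur in [P, Lemma 3], as
quotients of direct images. The divisors $E_j$ are familiar in
intersection theory (see [BELL, Section 3]), and Lemma \ref{express} is
standard (see [W]); its proof is included. The contribution of this note
is to filter along the $E_j$ on the universal curve itself.

\section{The Line bundles and the Divisors}
\subsection{Contraction}
Write $U_n=\MM_{0,n+1}$, call its last marking $\#$, and denote its
cotangent line bundles by $\TL_1,\ldots,\TL_n,\TL_\#$. The following
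facts are part of Knudsen's construction of these nonsingular,
irreducible, projective varieties [Kn].
\begin{enumerate}
\item[(a)]
The map $\pi:U_n\to\M$ forgetting $\#$ is the universal curve. Its
$i^{th}$ section is the boundary divisor $D_i$ of the partition
$\{i,\#\}\cup\{i,\#\}^c$. The $D_i$ are disjoint, and
$\oh(-D_i)|_{D_i}\cong\pi^*\LL_i|_{D_i}$.
\item[(b)]
For $3\leq j\leq n$, forgetting $j+1,\ldots,n$ gives a commutative square
of surjective maps
$$\begin{CD}
U_n @>{\nu_j}>> U_j\\
@V{\pi}VV @VV{\pi}V\\
\M @>{\rho_j}>> \MM_{0,j}.
\end{CD}$$
On fibers of $\pi$, the map $\nu_j$ is the stabilization $C\to C'$. Each
component of $C'$ is the isomorphic image of one component of $C$, and
the other components of $C$ are contracted.
\item[(c)]
The universal $(n+1)$-pointed curve maps to the family
$U_n\times_{\M}U_n$. Over a neighborhood of the $i^{th}$ section, this
map blows up the locus where that section meets the diagonal.
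\end{enumerate}
For $3\leq j\leq n$ and $1\leq i\leq j$, define
$$\LL_{i,j}=\rho_j^*\LL_i\ \text{ on }\M,\qquad
E_j=\nu_j^*D_j\ \text{ on }U_n.$$
Thus $\LL_{i,n}=\LL_i$, the $E_j$ are effective Cartier divisors, and
$E_n=D_n$.

\subsection{Expressions for the Cotangent Lines}
\begin{lm}\label{express}
The following hold on $U_n$.
\begin{enumerate}
\item[(i)]
$\TL_i\cong\pi^*\LL_i(D_i)$, and $\TL_\#$ is trivial on $D_i$, for
$1\leq i\leq n$.
\item[(ii)]
$\TL_\#\cong\oh(E_3+\cdots+E_n)$.
\item[(iii)]
On $E_j$, the bundle $\oh(E_3+\cdots+E_j)$ is trivial, and $\oh(-E_j)$
is isomorphic to $\pi^*\LL_{j,j}$.
\end{enumerate}
\end{lm}
\begin{proof}
(i) By (c), there is a map $\pi^*\LL_i\to\TL_i$ which is an isomorphism
off $D_i$. Let $z$ be a local fiber coordinate vanishing on the $i^{th}$
section. Its value $u$ at the point $\#$ is a local equation of $D_i$.
After the blow-up, $w=z/u$ is a fiber coordinate at the marking $i$.
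Since $dz=u\,dw$, the map vanishes to order one along $D_i$, which gives
the formula. By (a), $\TL_i$ is therefore trivial on $D_i$. Exchanging
$i$ and $\#$ preserves $D_i$, so $\TL_\#$ is trivial there too.

(ii) On $U_3\cong\mathbb{P}^1$, both sides have degree $1$, by (i) and
symmetry. For $n\geq 4$, exchanging $n$ and $\#$ in (i) gives
$\TL_\#\cong(\nu_{n-1}^*\TL_\#)(E_n)$, and induction applies.

(iii) For $j=n$ this follows from (i), (ii), and (a). The general case
is the pull-back of this one from $U_j$.
\end{proof}

\subsection{Cohomology on the Divisors}
\begin{lm}\label{section}
Let $D$ be one of the divisors $D_i$ or $E_j$, and let $\NN$ be a line
bundle on $\M$. Then, for all $k$,
$$H^k(\M,\NN)\cong H^k(U_n,\pi^*\NN)\cong H^k(D,\pi^*\NN|_D).$$
\end{lm}
\begin{proof}
A fiber $C$ of $\pi$ is a tree of projective lines, so $h^0(\oh_C)=1$ and
$h^1(\oh_C)=0$. By (a) and (b), $\oh(-D)|_C$ has degree $-1$ on one
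component and degree $0$ on the others. Line bundles on $C$ are
determined by these degrees. Hence $\oh(-D)|_C\cong\oh_C(-q)$ for a
nonsingular point $q$, and $h^0=h^1=0$ for this bundle. Cohomology and
base change [H, III.12.11] now gives
$$R\pi_*\oh=\oh,\qquad R\pi_*\oh(-D)=0.$$
By the projection formula, the first equality gives the first
isomorphism. The second shows that $\pi^*\NN(-D)$ has no cohomology in
any degree, so restriction to $D$ gives the other.
\end{proof}

\section{The Proof of Proposition \ref{vanish}}
A {\em monomial} on $\M$ is a tensor product of non-negative powers of
the bundles $\LL_{i,j}$. Proposition \ref{vanish} is a special case of
the next statement.

\begin{prp}
Every monomial on $\M$ is acyclic.
\end{prp}
\begin{proof}
The space $\MM_{0,3}$ is a point. Assume the statement for $\M$. A
monomial on $\MM_{0,n+1}=U_n$ has the form
$$\FF=\pi^*\NN\otimes\TL_1^{x_1}\otimes\cdots\otimes\TL_n^{x_n}
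\otimes\TL_\#^{\,b},$$
where $\NN$ is a monomial on $\M$ and $x_1,\ldots,x_n,b\geq 0$. Put
$\PP=\NN\otimes\LL^x$. By Lemma \ref{express},
$$\FF\cong\pi^*\PP\,(bE_3+\cdots+bE_n+x_1D_1+\cdots+x_nD_n).$$
The bundle $\pi^*\PP$ is acyclic by Lemma \ref{section}. Pass from
$\pi^*\PP$ to $\FF$ by adding the displayed divisors one copy at a time,
from left to right. Each step is an exact sequence
\begin{equation}\label{step}
0\to\GG(-D)\to\GG\to\GG|_D\to 0.
\end{equation}
Let $t$ be the number of copies still to be added from the current term.

If the current term is $bE_j$, then $0\leq t<b$ and
$$\GG=\pi^*\PP\,\bigl(b(E_3+\cdots+E_j)-tE_j\bigr).$$
By Lemma \ref{express}(iii), $\GG$ agrees on $D=E_j$ with
$\pi^*(\PP\otimes\LL_{j,j}^t)$.

If the current term is $x_iD_i$, then $0\leq t<x_i$ and
$$\GG=\pi^*\PP\otimes\TL_\#^{\,b}\,
\bigl(x_1D_1+\cdots+x_{i-1}D_{i-1}+(x_i-t)D_i\bigr).$$
By (a) and Lemma \ref{express}(i), $\GG$ agrees on $D=D_i$ with
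$\pi^*(\NN\otimes\LL^{x[i,t]})$.

In both cases, Lemma \ref{section} shows that $\GG|_D$ has the
cohomology of a monomial on $\M$, and so is acyclic. By (\ref{step}),
acyclicity passes from $\GG(-D)$ to $\GG$ at every step. Hence $\FF$ is
acyclic.
\end{proof}

\section{The Proof of Proposition \ref{solution}}
All terms of the sequences (\ref{step}) are acyclic, so $h^0$ is additive
on them. Summing over the steps gives a recursion for every monomial:
\begin{equation}\label{rec}
\begin{split}
h^0(U_n,\FF)=h^0(\M,\NN\otimes\LL^x)
&+\sum_{i=1}^{n}\sum_{t=0}^{x_i-1}h^0(\M,\NN\otimes\LL^{x[i,t]})\\
&+\sum_{j=3}^{n}\sum_{t=0}^{b-1}
h^0(\M,\NN\otimes\LL^x\otimes\LL_{j,j}^t).
\end{split}
\end{equation}
On $\MM_{0,3}$, every monomial has $h^0=1$. Summing a polynomial over $t$
raises its degree by at most one. By induction, $h^0$ of a monomial on
$\M$ is therefore a polynomial of degree at most $n-3$ in the exponents.
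This applies to $\g_n$, which is symmetric because permuting the
markings permutes the $\LL_i$.

Take $\NN=\oh$ and $b=0$ in (\ref{rec}). Comparison with (\ref{Tdef}) for
$m=n$ gives
$$\g_{n+1}(x_1,\ldots,x_n,0)=T(\g_n)(x_1,\ldots,x_n).$$
Both $\g_{n+1}$ and $T(\g_n)$ have degree at most $n-2$, so they are
determined in $R$ by their values in $n$ variables. Hence
$\g_{n+1}=T(\g_n)$. Since $\g_3=1$, Proposition \ref{solution} follows.
\qed

\medskip
The last sum in (\ref{rec}) can be checked against the table in [P]. Take
$n=4$ and $\NN=\oh$, and put $s=x_1+\cdots+x_4$. On
$\MM_{0,4}\cong\mathbb{P}^1$, the bundles $\LL^x$, $\LL_{3,3}$, and
$\LL_{4,4}$ have degrees $s$, $0$, and $1$. Thus
$$\g_5(x,b)-\g_5(x,0)=b(1+s)+\sum_{t=0}^{b-1}(1+s+t)
=2bs+\frac{b^2+3b}{2},$$
in agreement with $\g_5=1+\frac32\s_1+\frac12\s_1^2+\s_2$.

\end{document}
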